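\documentclass[11pt,letterpaper]{article}
\usepackage[margin=1in]{geometry}
\usepackage{amsmath,amssymb,amsthm,enumitem}
\usepackage[linesnumbered,ruled,vlined]{algorithm2e}
\usepackage[colorlinks=true,allcolors=blue]{hyperref}

\newtheorem{theorem}{Theorem}[section]
\newtheorem{lemma}[theorem]{Lemma}
\newtheorem{proposition}[theorem]{Proposition}
\theoremstyle{definition}
\newtheorem{definition}[theorem]{Definition}
\newtheorem{remark}[theorem]{Remark}
\newtheorem{assumption}{Assumption}

\newcommand{\R}{\mathbb{R}}
\newcommand{\1}{\mathbf{1}}
\newcommand{\B}{\mathcal{B}}
\newcommand{\pr}[2]{\langle #1,#2\rangle}

\title{Auction Algorithms for Weak Gross Substitute Demands\\ without a Price Update Oracle}
\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{document}
\maketitle

\begin{abstract}
We study Arrow--Debreu exchange markets with $n$ agents and $m$ divisible goods whose demands are weak gross substitutes (WGS). The auction of Garg, Husi\'c, and V\'egh for these markets relies on a price update oracle, and its running time grows with $1/\epsilon^2$ and with the spread of the prices. We give an ascending auction that applies to all non-satiated WGS utility functions, asks the agents only for demand bundles, and finds an $\epsilon$-approximate equilibrium with $O((n+m)m^3\log^2(m/\epsilon))$ queries. The bound involves no elasticity, smoothness, or price parameter, and the agents may break ties arbitrarily.

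A second auction, which raises one price at a time, handles arbitrary WGS demand systems in time polynomial in $1/\epsilon$. Finally, we show that for WGS utilities, $O(m\log(m/\epsilon))$ rounds of unrestricted demand queries suffice and $\Omega(m\log(1/\epsilon)/\log m)$ are necessary.
\end{abstract}

\tableofcontents

\section{Introduction}
In an exchange market, agents sell their endowments of divisible goods and spend the proceeds on the bundles they like best. Prices are in equilibrium if these bundles can be chosen so that the market clears. Equilibria exist under mild conditions \cite{AD}, but further structure is needed for a price adjustment process to reach one. The classical condition is \emph{weak gross substitutability (WGS)}: making some goods more expensive does not reduce the demand for the others. Arrow, Block, and Hurwicz \cite{ABH} used gross substitutability to prove that continuous t\^atonnement converges.

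Several algorithms for WGS markets are known. Codenotti, Pemmaraju, and Varadarajan \cite{CPV} used the ellipsoid method to find an $\epsilon$-approximate equilibrium in time polynomial in $\log(1/\epsilon)$. Codenotti, McCune, and Varadarajan \cite{CMV} analysed a discrete t\^atonnement whose running time is polynomial in $1/\epsilon$. Bei, Garg, and Hoefer \cite{BGH} obtained a polynomial dependence on $\log(1/\epsilon)$ with ascending prices. All three results need the demand to be unique and to have bounded derivatives, which fails already for linear utilities. For linear and spending constraint utilities, \cite{BGH} gives a separate algorithm whose oracle breaks ties globally across the agents, and asks whether such tie-breaking can be avoided.

\medskip
\emph{Auction algorithms} raise the prices of contested goods and never lower them. They were developed for linear utilities \cite{GK06}, and then for separable \cite{GKV} and uniformly separable \cite{GK07} WGS utilities. The most general one is due to Garg, Husi\'c, and V\'egh \cite{GHV}. It assumes that every agent can run a subroutine \texttt{FindNewPrices} in time $T_F$, and it takes time
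\[
O\!\left(\frac{nmT_F}{\epsilon^2}\log\frac{p_{\max}}{p_{\min}}\right),
\]
where $p_{\max}/p_{\min}$ bounds the ratio of the prices \cite[Theorem 3.2]{GHV}. They implement the subroutine for linear utilities, for certain Gale demand systems, and for demands of elasticity at least $-f$. The last case takes $O(nm^2f\epsilon^{-2}\log(p_{\max}/p_{\min}))$ demand queries \cite[Theorem 3.3]{GHV}. An implementation for general WGS utilities is left open there.

\subsection{Our contributions}
Our main result (Theorem~\ref{thm:main}) is an ascending auction that finds an $\epsilon$-approximate equilibrium, in the sense of \cite{GHV}, with
\[
O\big((n+m)\,m^3\log^2(m/\epsilon)\big)
\]
demand queries. It applies to all \emph{regular} WGS demand systems. This class contains the demand of every non-satiated concave WGS utility function, and every continuous single-valued WGS demand. The price update oracle and the price ratio disappear, and the dependence on $\epsilon$ improves exponentially. In contrast to \cite{BGH,CPV}, we need neither unique demands, nor bounded derivatives, nor coordinated tie-breaking. The output also guarantees \emph{each} agent a $1/(1+\epsilon)$ fraction of their optimal utility, which the equilibrium notion of \cite{GHV} does not.

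Three ideas are involved. First, instead of searching for individual prices at which one bundle has the right quantities, an agent keeps several weighted \emph{bids} made at almost the same prices. We prove that their average is still dominated by a single demand bundle at nearby prices (Lemma~\ref{lem:mix}). Second, a small commission on sales keeps all prices bounded. Third, we measure progress by a product of partial sums of the sorted excess demands, divided by the product of the prices. This quantity decreases in every iteration, however long the price step is.

\paragraph{A local auction for arbitrary demand systems}
The main auction raises the prices of a set of goods together, so it needs more coordination than that of \cite{GHV}. This cannot be avoided: auctions that raise one price at a time and keep the raised goods in demand need $\Omega(m/\epsilon)$ steps (Proposition~\ref{prop:single}). We also improve on \cite{GHV} among auctions of this local kind (Theorem~\ref{thm:local}). For bounded elasticities, $O(nmf\epsilon^{-1}\log(1/\epsilon))$ queries suffice. For \emph{arbitrary} WGS demand systems, we use $O((nm/\epsilon+m^2/\epsilon^2)\log^2(1/\epsilon))$ calls to the demand oracle of \cite{GHV}. In this generality the equilibria of \cite{GHV} need not exist, and the agents receive averages of demand bundles.

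\paragraph{The number of demand queries}
For regular demands, a cutting plane method needs only $O(m\log(m/\epsilon))$ rounds, each with one query per agent (Theorem~\ref{thm:upper}). Every algorithm needs $\Omega(m\log(1/\epsilon)/\log m)$ rounds (Theorem~\ref{thm:lower}). For $\epsilon\le 1/m$, this determines the number of rounds up to a factor $O(\log m)$.

We do not close this gap, and our auctions do not attain the cutting plane bound. We also do not know whether a polylogarithmic dependence on $1/\epsilon$ is possible for demand systems that are not regular. All our bounds assume exact real arithmetic.

\subsection{Further related work}
\paragraph{Raising sets of prices} Selecting goods by a gap in their sorted surpluses goes back to Duan and Mehlhorn \cite{DM}, building on \cite{DPSV}. Bei, Garg, and Hoefer \cite{BGH} combined it with binary search for smooth WGS demands. Our main auction follows their scheme, and Lemma~\ref{lem:mono} is theirs in substance. Maintaining a convex combination of oracle answers together with a gap rule is familiar from submodular function minimization \cite{IO}.

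\paragraph{Markets with indivisible goods} Our local auction is the adjustment process of Kelso and Crawford \cite{KC}, run on small pieces of the agents. For indivisible goods and quasilinear utilities, Paes Leme and Wong \cite{PW} compute Walrasian prices by cutting planes from aggregate demands. They minimize a convex potential, which is not available in exchange markets.

\paragraph{Cutting planes} Lemma~\ref{lem:sep} is a quantitative, set-valued relative of the separation lemma of \cite{ABH} that underlies \cite{CPV}. The auxiliary Cobb--Douglas buyer is borrowed from \cite{CMV,CPV}, and averaging the queries by duality is the certificate technique of Nemirovski, Onn, and Rothblum \cite{NOR}. The recent algorithm of \cite{AFSZ} for variational inequalities under the Minty condition assumes a Lipschitz mapping.

\paragraph{Organization} Section~\ref{sec:model} gives the model and the structural lemmas. Section~\ref{sec:local} presents the local auction, and Section~\ref{sec:main} the main auction. Section~\ref{sec:queries} proves the bounds on the number of rounds. The last three sections can be read independently.

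\section{The exchange market and demand systems}\label{sec:model}
We use the model of \cite{GHV}, with agents $A=[n]$ and goods $G=[m]$, $m\ge2$. Agent $i$ has a nonzero endowment $w^{(i)}\in\R^m_+$, and units are chosen so that $\sum_i w^{(i)}=\1$. All prices and budgets are strictly positive. For $S\subseteq G$, write $\bar S=G\setminus S$, $v(S)=\sum_{j\in S}v_j$, and $\pr{p}{x}_S=\sum_{j\in S}p_jx_j$. Logarithms are natural.

A \emph{demand system} assigns to prices $p$ and a budget $b$ a nonempty set $D(p,b)\subseteq\R^m_+$ of \emph{demand bundles}. It is \emph{simple} if all these sets are singletons. As in \cite{GHV}, every demand system is subject to two assumptions.

\begin{assumption}[Scale invariance]\label{as:scale}
$D(\alpha p,\alpha b)=D(p,b)$ for all $\alpha>0$.
\end{assumption}
\begin{assumption}[Non-satiation]\label{as:spend}
$\pr{p}{x}=b$ for all $x\in D(p,b)$.
\end{assumption}

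A \emph{utility function} is a concave, continuous, non-decreasing $u:\R^m_+\to\R_+$ with $u(0)=0$. Its demand system is $D^u(p,b)=\arg\max\{u(x):x\ge0,\ \pr{p}{x}\le b\}$.

\subsection{Approximate market equilibria}
\begin{definition}\label{def:eq}
Consider prices $p$ and bundles $y^{(i)}\in\R^m_+$ with $\sum_i y^{(i)}\le\1$, and let $b_i=\pr{p}{w^{(i)}}$. Call a bundle \emph{near-optimal for $i$} if it lies in $D_i(q,b_i)$ for some $q$ with $p\le q\le(1+\epsilon)p$. The prices and bundles form
\begin{enumerate}[label=(\roman*)]
\item an \emph{$\epsilon$-approximate equilibrium} \cite{GHV} if each $y^{(i)}$ is dominated coordinatewise by a near-optimal bundle for $i$, and $\pr{p}{\1-\sum_i y^{(i)}}\le\epsilon\, p(G)$;
\item a \emph{mixed $\epsilon$-equilibrium} if each $y^{(i)}$ is a convex combination of near-optimal bundles for $i$;
\item a \emph{full $\epsilon$-equilibrium} if both (i) and (ii) hold.
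\end{enumerate}
\end{definition}

In a mixed $\epsilon$-equilibrium we have $b_i/(1+\epsilon)\le\pr{p}{y^{(i)}}\le b_i$ for every $i$. Thus the bound on the unsold value in (i) is automatic. Suppose further that $D_i=D^{u}$ and $x^*\in D_i(p,b_i)$. Then $x^*/(1+\epsilon)$ is affordable at all $q\le(1+\epsilon)p$, and concavity gives $u(y^{(i)})\ge u(x^*)/(1+\epsilon)$.

\subsection{The weak gross substitutes property}
\begin{definition}[\cite{GHV}]\label{def:wgs}
A demand system is \emph{WGS} if for all $x\in D(p,b)$ and $(p',b')\ge(p,b)$ there is a $y\in D(p',b')$ with $y_j\ge x_j$ for every $j$ such that $p'_j=p_j$.
\end{definition}

All demand systems below are WGS. A \emph{demand query} returns an arbitrary element of $D(p,b)$. A \emph{WGS query}, which is the oracle of \cite{GHV}, returns a bundle $y$ as in Definition~\ref{def:wgs}. For $f\ge1$, the \emph{elasticity is at least $-f$} if the following holds. Whenever $x\in D(p,b)$ and one price $p_j$ is multiplied by $c\ge1$, some demand bundle at the new prices and the budget $b$ has at least $x_j/c^f$ of good $j$ and no less than $x$ of any other good. In this case we assume, as is done in \cite{GHV}, that the oracle returns such a bundle. For simple systems this is automatic.

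The WGS property alone does not guarantee an $\epsilon$-approximate equilibrium. Let one agent own two goods and buy only good 1 if $p_1\le p_2$, and only good 2 otherwise. In Definition~\ref{def:eq}(i), at least a $1/(2+\epsilon)$ fraction of the total value then stays unsold. This motivates the next definition.

\subsection{Regular demand systems}
\begin{definition}\label{def:regular}
A demand system is \emph{regular} if it has the following properties.
\begin{enumerate}[label=(R\arabic*)]
\item\label{R1} The map $p\mapsto D(p,1)$ has convex values and a closed graph over the positive prices.
\item\label{R2} Fix prices $r$ and a partition $S_1,\dots,S_k$ of $G$. For a positive $\alpha\in\R^k$, let $p^\alpha_j=\alpha_\ell r_j$ for $j\in S_\ell$. Then for almost every $\alpha$, the vector $(\pr{r}{x}_{S_\ell})_{\ell\in[k]}$ is the same for all $x\in D(p^\alpha,1)$.
\end{enumerate}
\end{definition}

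Simple continuous systems are clearly regular. The next lemma is a form of Roy's identity.

\begin{lemma}\label{lem:regular}
For every utility function $u$ satisfying Assumption~\ref{as:spend}, the system $D^u$ is regular.
\end{lemma}
\begin{proof}
Property \ref{R1} follows from concavity and Berge's maximum theorem. For \ref{R2}, let $V(\alpha)$ be the optimal utility at prices $p^\alpha$ and budget 1. If $\alpha'\le c\alpha$ with $c\ge1$, then scaling an optimal bundle by $1/c$ shows $V(\alpha')\ge V(\alpha)/c$. Hence $V$ is locally Lipschitz, and by Rademacher's theorem it is differentiable almost everywhere.

Let $\alpha$ be a point of differentiability, $x\in D^u(p^\alpha,1)$, and $z=(\pr{r}{x}_{S_\ell})_\ell$. Then $\pr{\alpha}{z}=1$. The bundle $x$ is affordable at every positive $\alpha'$ with $\pr{\alpha'}{z}=1$, so $\alpha$ minimizes $V$ among these points. Therefore $\nabla V(\alpha)=-cz$, where $c=-\pr{\nabla V(\alpha)}{\alpha}$. This number $c$ is the derivative at $b=1$ of $b\mapsto V(\alpha/b)$, the optimal utility as a function of the budget. That function is concave, and it is strictly increasing by Assumption~\ref{as:spend}. So $c>0$, and $z=-\nabla V(\alpha)/c$ does not depend on $x$.
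\end{proof}

Definition~\ref{def:wgs} only asserts that \emph{some} bundle is suitable. For regular systems, we can compare \emph{any} two demand bundles.

\begin{lemma}\label{lem:cut}
Let $D$ be regular and WGS, $x\in D(p,b)$, and $y\in D(q,b')$. Suppose that $q_j>p_j$ for $j\in S$ and $q_j<p_j$ for $j\in\bar S$. Then
\[
\pr{q}{y}_S+\pr{p}{x}_{\bar S}\le\max\{b,b'\}.
\]
\end{lemma}
\begin{proof}
Let $B=\max\{b,b'\}$. We may assume that $\emptyset\ne S\ne G$. For $\alpha_1,\alpha_2<1$, let $r$ equal $\alpha_1q$ on $S$ and $\alpha_2p$ on $\bar S$. By \ref{R2} and scale invariance, we can take $\alpha_1,\alpha_2$ arbitrarily close to 1 such that all bundles in $D(r,B)$ spend the same amount on $S$. If they are close enough to 1, then $r\ge\alpha_1q$ and $r\ge\alpha_2p$.

Since $y\in D(\alpha_1q,\alpha_1b')$, some $z\in D(r,B)$ dominates $y$ on $S$. Likewise, some $z'\in D(r,B)$ dominates $x$ on $\bar S$. Thus
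\[
\alpha_1\pr{q}{y}_S+\alpha_2\pr{p}{x}_{\bar S}\le\pr{r}{z}_S+\pr{r}{z'}_{\bar S}=\pr{r}{z'}=B.
\]
Now let $\alpha_1,\alpha_2\to1$.
\end{proof}

\begin{lemma}\label{lem:mix}
Let $D$ be regular and WGS, and let $\rho>0$. Let $y$ be a convex combination of bundles $x^k\in D(\pi^k,1)$, where $\pi\le\pi^k\le e^{\rho}\pi$ for all $k$. Then $y\le z$ for some $z\in D(q,1)$ with $e^{-2m\rho}\pi\le q\le\pi$.
\end{lemma}
\begin{proof}
Let $L=2m\rho$ and $Q=\{q:e^{-L}\pi\le q\le\pi\}$. Apply Kakutani's theorem to
\[
(q,z)\mapsto\arg\max_{q'\in Q}\pr{q'}{z-y}\times D(q,1)
\]
on $Q\times\{z\ge0:\pr{e^{-L}\pi}{z}\le1\}$. This gives $q\in Q$ and $z\in D(q,1)$ such that, writing $a_j=\log(\pi_j/q_j)\in[0,L]$,
\[
z_j>y_j\ \Rightarrow\ a_j=0,\qquad z_j<y_j\ \Rightarrow\ a_j=L.
\]
Suppose that $z_{j_0}<y_{j_0}$ for some $j_0$. The interval $(0,L)$ contains $m$ disjoint closed intervals of length $\rho$, and $a_{j_0}=L$. So one of them, say $[a,a+\rho]$, contains no $a_j$. Let $T=\{j:a_j>a+\rho\}$ and $\beta=e^{-a-\rho}<1$. For every $k$, we have $q_j<\beta\pi^k_j$ on $T$ and $q_j>\beta\pi^k_j$ on $\bar T$.

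Lemma~\ref{lem:cut}, applied to $z\in D(q,1)$ and $x^k\in D(\beta\pi^k,\beta)$, gives $\beta\pr{\pi^k}{x^k}_T+\pr{q}{z}_{\bar T}\le1$. Hence
\[
\pr{q}{z}_T\ge\beta\pr{\pi^k}{x^k}_T\ge\pr{q}{x^k}_T.
\]
Averaging over $k$ yields $\pr{q}{z}_T\ge\pr{q}{y}_T$. But $z_j\le y_j$ on $T$, strictly so at $j_0\in T$, a contradiction.
\end{proof}

\subsection{Bids}\label{sec:bids}
Throughout, let $0<\epsilon\le1/2$ and
\[
\gamma=\epsilon/5,\qquad \kappa=e^{-\gamma},\qquad \theta\in[e^{-3\gamma},e^{-2\gamma}],\qquad \mu=\kappa-\theta,\qquad R=3m/\gamma .
\]
Each algorithm specifies its own $\theta$. We will use the estimates $e^{4\gamma}\le1+\epsilon$, $1-e^{-\gamma}\ge0.95\gamma$, and $2m/\mu\le R$.

While an algorithm runs, the agents may spend only a $\theta$ fraction of their revenue. A \emph{bid} of agent $i$ is a pair $(q,x)$ with $x\in D_i(q,\theta\pr{q}{w^{(i)}})$. A \emph{profile} is a finite family of bids $(q^k,x^k)$ with owners $i(k)$ and weights $\lambda_k\ge0$, where the weights of each agent sum to 1. It defines the bundles and the total demand
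\[
y^{(i)}=\sum_{k:\,i(k)=i}\lambda_kx^k,\qquad Y=\sum_i y^{(i)}.
\]
The profile has \emph{width $\tau$ at $p$} if $p\le q^k\le e^\tau p$ for all $k$. All our algorithms stop with the following certificate.

\begin{lemma}\label{lem:term}
Suppose that a profile has width $\tau\in(0,\gamma]$ at $p$ and that $Y\le\1$. Then $p$ and the bundles $y^{(i)}$ form a mixed $\epsilon$-equilibrium. It is a full $\epsilon$-equilibrium if every agent has one bid, or if the demand systems are regular and $\tau\le\gamma/(3m)$.
\end{lemma}
\begin{proof}
Let $b_i=\pr{p}{w^{(i)}}$. For a bid $(q,x)$ of agent $i$, we have $x\in D_i(\hat q,b_i)$ with $\hat q=b_iq/(\theta\pr{q}{w^{(i)}})$, and
\[
p\le e^{-\tau}p/\theta\le\hat q\le e^{\tau}p/\theta\le e^{4\gamma}p\le(1+\epsilon)p .
\]
So $x$ is near-optimal. This proves the first claim, and the second in the case of single bids. In the regular case, apply Lemma~\ref{lem:mix} with $\pi=e^{-\tau}p/(\theta b_i)$ and $\rho=2\tau$. It gives $y^{(i)}\le z\in D_i(p^{(i)},b_i)$ with $e^{-(4m+1)\tau}p/\theta\le p^{(i)}\le p/\theta$. Since $(4m+1)\tau\le2\gamma$, the bundle $z$ is near-optimal.
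\end{proof}

\section{The local auction}\label{sec:local}
Algorithm~\ref{alg:local} uses $\theta=e^{-2\gamma}$, an increment $\rho\in(0,\gamma]$, and $\eta=\gamma/(4m)$. It maintains market prices $p$ and a profile. Write $P=p(G)$, and call $V_k=\lambda_k\pr{q^k}{w^{(i(k))}}$ the \emph{value} of bid $k$. When a good is overdemanded, one bid that offers the market price for it is asked to pay more. A valuable bid is first split, so that the demand cannot drop far below the supply.

\begin{theorem}\label{thm:local}
Let the demand systems be WGS.
\begin{enumerate}[label=(\roman*)]
\item With $\rho=\gamma$, Algorithm~\ref{alg:local} finds a mixed $\epsilon$-equilibrium with
\[
O\!\left(\Big(n+\frac m\epsilon\min\Big\{n,\log\frac1\epsilon\Big\}\Big)\frac m\epsilon\log\frac1\epsilon\right)
\]
queries. For regular systems, $\rho=\gamma/(3m)$ gives a full $\epsilon$-equilibrium, and the bound grows by a factor $m$.
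\item If all elasticities are at least $-f$, then with $\rho=\gamma/(3f)$ and line~\ref{l:split} omitted, it finds a full $\epsilon$-equilibrium with $O(nmf\epsilon^{-1}\log(1/\epsilon))$ queries.
\end{enumerate}
\end{theorem}

\begin{algorithm}[htb]
\DontPrintSemicolon
$p\gets\1$; every agent submits one bid of weight 1 at prices $\1$\;
\While{there is a good $j$ with $Y_j>1$}{
 Select a bid $k$ with $q^k_j=p_j$\;
 If $V_k>\eta P$, split $k$ into $\lceil V_k/(\eta P)\rceil$ copies of equal weight; let $k$ be one of them\label{l:split}\;
 $q^k_j\gets e^\rho p_j$; update $x^k$ by a WGS query\label{l:query}\;
 If no bid has price $p_j$ for good $j$, set $p_j\gets e^\rho p_j$\;
}
\Return $p$ and the bundles $y^{(i)}$
\caption{Local auction}\label{alg:local}
\end{algorithm}

In case (ii), line~\ref{l:query} makes two queries: the first raises the price and the second raises the budget.

\subsection{Analysis}
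By construction, $q^k_j\in\{p_j,e^\rho p_j\}$ for all $k$ and $j$, and some bid has price $p_j$ at the start of every step. We first bound the prices and then the number of bids.

\begin{lemma}\label{lem:localprice}
In both cases of Theorem~\ref{thm:local}, $P\le2m/\gamma$ holds throughout.
\end{lemma}
\begin{proof}
Call a good \emph{raised} once it has been selected in a step. Just before a step on good $j$, we have $Y_j>1$. In case (i), the step lowers $Y_j$ by at most $\lambda_kx^k_j\le V_k/p_j\le\eta P/p_j$. So afterwards $p_j(1-Y_j)\le e^\rho\eta P\le\gamma P/(3m)$. In case (ii), afterwards $Y_j\ge e^{-f\rho}$, so $p_j(1-Y_j)\le\gamma p_j/3$.

Steps on other goods leave $p_j$ unchanged and do not lower $Y_j$ or $P$, so these bounds persist. The other goods have price 1. Therefore $\pr{p}{\1-Y}\le m+\gamma P/3$. On the other hand,
\[
\pr{p}{Y}\le\theta\sum_kV_k\le\theta e^\rho P\le e^{-\gamma}P .
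\]
Together, these give $0.95\gamma P\le m+\gamma P/3$, and the claim follows.
\end{proof}

\begin{lemma}\label{lem:bids}
The number of bids is always $O(n+(m/\epsilon)\min\{n,\log(1/\epsilon)\})$.
\end{lemma}
\begin{proof}
A new copy has value more than $\eta P/2$. Its value is at most $\lambda_ke^\rho P$, so its weight is at least $\eta/3$. Hence no agent has more than $3/\eta$ bids.

Next, divide the run into periods in which $P\in[P_0,2P_0)$, for $P_0=m,2m,4m,\dots$. By Lemma~\ref{lem:localprice}, there are $O(\log(1/\epsilon))$ periods. The value of a bid does not decrease until it is split. So right after the last split of a period, every existing bid created in that period has value at least $\eta P_0/2$. The total value is then at most $2e^\rho P_0$. Thus a period adds at most $5/\eta$ bids.
\end{proof}

\begin{proof}[Proof of Theorem~\ref{thm:local}]
Let a copy inherit the history of the bid it came from. By Lemma~\ref{lem:localprice} and the concavity of the logarithm, the number of steps in the history of bid $k$ is
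\[
\frac1\rho\sum_j\log q^k_j\le m+\frac m\rho\log\frac2\gamma .
\]
Every step belongs to the history of some current bid. The number of bids is bounded by Lemma~\ref{lem:bids} in case (i), and equals $n$ in case (ii). This proves termination and the query bounds. The final profile has width $\rho$ at $p$ and satisfies $Y\le\1$, so Lemma~\ref{lem:term} applies.
\end{proof}

\subsection{The cost of raising one price at a time}
The auction of \cite{GHV} keeps every good of price above 1 sold to agents who demand it at nearby prices. The following proposition shows that this rules out a logarithmic dependence on $1/\epsilon$, unless several prices move together.

\begin{proposition}\label{prop:single}
Let $m\ge4$ be even and $\epsilon<1/4$. Consider a process that starts at $p=\1$ and raises one price per step. Suppose that at all times, every good with $p_j>1$ occurs in a near-optimal bundle. There is a market with one linear agent in which the process needs $\Omega(m/\epsilon)$ steps to reach the prices of an $\epsilon$-approximate equilibrium.
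\end{proposition}
\begin{proof}
The agent values half of the goods (the \emph{high} goods) at 2 and the other half at 1. By hypothesis, $p_j\le(1+\epsilon)p_k$ always holds for any two high goods. So a step multiplies the price of a high good by at most $(1+\epsilon)^2$.

Consider the final equilibrium. If no low good is sold, then $p_j\le2(1+\epsilon)p_l$ for every sold good $j$ and low good $l$. At least a quarter of the total value is then unsold, which is impossible. Hence some low good is sold, and all high goods have price at least $2/(1+\epsilon)$. Each of them has been raised $\Omega(1/\epsilon)$ times.
\end{proof}

\section{The auction with long steps}\label{sec:main}
\begin{theorem}\label{thm:main}
Assume that all agents have regular WGS demand systems. With probability one, Algorithm~\ref{alg:main} finds a full $\epsilon$-equilibrium in $O(m^3\log(m/\epsilon))$ iterations, using
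\[
O\big((n+m)\,m^3\log^2(m/\epsilon)\big)
\]
demand queries and a number of arithmetic operations polynomial in $n$, $m$, and $\log(1/\epsilon)$. For simple systems, no randomness is needed.
\end{theorem}

\subsection{Description of the algorithm}
Set
\[
N=\big\lceil4m^3\log(4mR/\gamma)\big\rceil+1,\qquad \rho=\frac{\gamma}{3mN},\qquad H=\Big\lceil\frac{\log R}{\rho}\Big\rceil+1 .
\]

\paragraph{Initialization} Draw reserve prices $\bar p\in[1,2]^m$ and $\theta\in[e^{-3\gamma},e^{-2\gamma}]$ uniformly and independently. All bids will be made at prices in the grid
\[
\Lambda=\{(\bar p_je^{\rho a_j})_{j\in G}:a\in\mathbb Z^m\}.
\]
The random choice serves only to avoid ties.

\paragraph{Excess} The \emph{excess} of a bid $(q,x)$ of agent $i$ is the vector $g$ with $g_j=q_j(x_j-\kappa w^{(i)}_j)$. The excess of a profile is $s=\sum_k\lambda_kg^k$. By Assumption~\ref{as:spend},
\begin{equation}\label{eq:walras}
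s(G)=-\mu\sum_k\lambda_k\pr{q^k}{w^{(i(k))}}<0 .
\end{equation}

\paragraph{Iterations} Let $\sigma_1\ge\dots\ge\sigma_m$ be the numbers $\max\{s_j,0\}$ in sorted order. By \eqref{eq:walras}, $\sigma_m=0$. Choose $\ell\in[m-1]$ maximizing $\Delta=\sigma_\ell-\sigma_{\ell+1}$. Let $S$ be the set of the $\ell$ goods of largest excess, and let $\zeta=(\sigma_\ell+\sigma_{\ell+1})/2$. A vector $v$ is \emph{separated} if
\[
v_j>\zeta\ \text{ for all }j\in S\qquad\text{and}\qquad v_j<\zeta\ \text{ for all }j\in\bar S .
\]
For an integer $h\ge0$, let $\B^h$ be the profile obtained by multiplying the prices of $S$ by $e^{\rho h}$ in every bid, querying the new bundles, and keeping the weights. Let $s^h$ be its excess.

The auction raises the prices of $S$ until the excess stops being separated. Demand may jump at this point, so we keep the bids from both sides of the jump and weight them to land exactly on the threshold.

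\begin{algorithm}[htb]
\DontPrintSemicolon
$p\gets\bar p$; every agent submits one bid of weight 1 at prices $\bar p$\;
\While{$\max_j s_j>\gamma/2$}{
 Determine $S$ and $\zeta$\;
 By bisection on $\{0,\dots,H\}$, find $h$ such that $s^h$ is separated and $s^{h+1}$ is not\label{l:search}\;
 Let $\nu\in(0,1]$ be smallest such that $s'=(1-\nu)s^h+\nu s^{h+1}$ is not separated\;
 Replace the profile by the union of $\B^h$ and $\B^{h+1}$, with weights scaled by $1-\nu$ and $\nu$\;
 Reweight the bids, preserving $s'$, so that at most $n+m$ have positive weight; drop the rest\label{l:reduce}\;
 $p_j\gets e^{\rho h}p_j$ for all $j\in S$\;
}
\Return $p$ and the bundles $y^{(i)}$
\caption{Auction with long steps}\label{alg:main}
\end{algorithm}

The bisection keeps a separated left end and a non-separated right end; it needs no monotonicity in $h$. In line~\ref{l:reduce}, the weights are a nonnegative solution of $n+m$ linear equations, one for each agent and one for each good. We pass to a basic solution by Gaussian elimination.

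Call a good \emph{raised} once it has belonged to $S$. We will show that the following invariants hold after $t$ iterations.
\begin{enumerate}[label=(\alph*)]
\item\label{inv:width} The profile has at most $n+m$ bids, their prices lie in $\Lambda$, and it has width $t\rho$ at $p$.
\item\label{inv:sold} Every raised good has positive excess. Every other good $j$ has price $\bar p_j$ in all bids.
\end{enumerate}

\subsection{Analysis}
Lemmas~\ref{lem:generic} and~\ref{lem:mono} describe how the excess reacts to a price increase. Lemma~\ref{lem:inv} verifies the invariants and bounds the prices. The key step is Lemma~\ref{lem:potential}, which bounds the progress of an iteration.

\begin{lemma}\label{lem:generic}
With probability one, $D_i(q,\theta\pr{q}{w^{(i)}})$ is a singleton for all $i\in A$ and $q\in\Lambda$.
\end{lemma}
\begin{proof}
Fix $i$. By \ref{R2} for the partition into singletons, $Z=\{\pi:|D_i(\pi,1)|>1\}$ is a null set. By Fubini's theorem in polar coordinates, for almost every $q$ the ray through $q$ meets $Z$ in a one-dimensional null set. For such a $q$, we have $q/(\theta\pr{q}{w^{(i)}})\notin Z$ for almost every $\theta$. For each fixed $a\in\mathbb Z^m$, the corresponding grid point has a density and is independent of $\theta$. There are countably many pairs $(i,a)$.
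\end{proof}

We assume this event from now on. For simple systems it holds for all $\bar p$ and $\theta$.

\begin{lemma}\label{lem:mono}
For every $h\ge0$,
\[
s^h_j\ge s_j\ \ (j\in\bar S),\qquad s^h_j\le e^{\rho h}s_j\ \ (j\in S),\qquad s^h(G)\le s(G).
\]
\end{lemma}
\begin{proof}
Let $(q,x)$ be a bid, let $(q',x')$ be its counterpart in $\B^h$, and let $c=e^{\rho h}$. Then $q\le q'\le cq$, and the associated budgets are ordered in the same way. By scale invariance, the unique demand at $cq$ is $x$. The WGS property from $q$ to $q'$ gives $x'_j\ge x_j$ on $\bar S$, and from $q'$ to $cq$ it gives $x'_j\le x_j$ on $S$. Hence the excesses of the two bids satisfy $g'_j\ge g_j$ on $\bar S$ and $g'_j\le cg_j$ on $S$. Summing with the weights gives the first two claims. The third follows from \eqref{eq:walras}.
\end{proof}

\begin{lemma}\label{lem:inv}
Every iteration is well defined, invariants \ref{inv:width} and \ref{inv:sold} are maintained, and $p(G)\le R$ throughout.
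\end{lemma}
\begin{proof}
Consider any profile that satisfies \ref{inv:sold} and whose bids all have prices at least $\tilde p$. A good that is not raised has excess at least $-\kappa\bar p_j\ge-2$. So \eqref{eq:walras} gives $-2m\le-\mu\,\tilde p(G)$, that is,
\begin{equation}\label{eq:pricebound}
\tilde p(G)\le2m/\mu\le R .
\end{equation}

The invariants hold initially; assume that they hold before an iteration. Since $\sigma_1>0$, we have $\Delta>0$ and $\zeta>0$, and $s^0=s$ is separated. If $s^H$ were separated, then $\B^H$ would satisfy \ref{inv:sold} by Lemma~\ref{lem:mono}. This contradicts \eqref{eq:pricebound}, as $e^{\rho H}>R$. So line~\ref{l:search} succeeds.

The separated vectors form an open set. Hence $\nu$ exists, and
\begin{equation}\label{eq:boundary}
s'_j\ge\zeta\ \ (j\in S),\qquad s'_j\le\zeta\ \ (j\in\bar S),\qquad s'_j=\zeta\ \text{ for some } j\in G .
\end{equation}
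Together with $s'_j\ge s_j$ on $\bar S$, this gives \ref{inv:sold}. The width grows by at most $\rho$, which gives \ref{inv:width}. Finally, \eqref{eq:pricebound} applies to the market prices.
\end{proof}

For $k\in[m]$, let $T_k(s)=\max\{s(U):U\subseteq G,\ |U|\le k\}$. Our potential is
\[
\Phi=\frac{T_1(s)\,T_2(s)\cdots T_m(s)}{p_1p_2\cdots p_m}.
\]
A long step can increase the excess of some goods in $S$. The denominator compensates for this.

\begin{lemma}\label{lem:potential}
Every iteration multiplies $\Phi$ by at most $e^{-1/(4m^2)}$.
\end{lemma}
\begin{proof}
Let $c=e^{\rho(h+1)}$. Since $s_j>0$ on $S$, Lemma~\ref{lem:mono} gives
\[
s'_j\ge s_j\ \ (j\in\bar S),\qquad s'_j\le cs_j\ \ (j\in S),\qquad s'(G)\le s(G).
\]
By \eqref{eq:boundary}, the entries of $s'$ on $S$ are positive and are its $\ell$ largest entries. We bound $T_k(s')$ in three ranges of $k$.

\emph{Case $k<\ell$.} The maximum defining $T_k(s')$ is attained by a subset of $S$. So $T_k(s')\le c\,T_k(s)$.

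\emph{Case $k>\ell$.} The maximum is attained by a set $U\supseteq S$. Then $\bar U\subseteq\bar S$, and
\[
T_k(s')=s'(G)-s'(\bar U)\le s(G)-s(\bar U)=s(U)\le T_k(s).
\]

\emph{Case $k=\ell$.} Here $T_\ell(s)=s(S)$ and $T_\ell(s')=s'(S)$. Take $j$ with $s'_j=\zeta$. If $j\in\bar S$, then $s'_j\ge s_j+\Delta/2$. Thus $s'(\bar S)\ge s(\bar S)+\Delta/2$, and $s'(S)\le s(S)-\Delta/2$. If $j\in S$, then $\zeta\le s_j-\Delta/2$, and
\[
s'(S)\le c\,(s(S)-s_j)+\zeta\le c\,(s(S)-\Delta/2).
\]
The choice of $\ell$ gives $\Delta\ge\sigma_1/m\ge s(S)/m^2$. In both subcases, therefore, $T_\ell(s')\le c\,(1-\frac1{2m^2})\,T_\ell(s)$.

Altogether, the numerator of $\Phi$ is multiplied by at most $c^\ell(1-\frac1{2m^2})$, and the denominator by exactly $e^{\rho h\ell}$. The quotient of these factors is $e^{\rho\ell}(1-\frac1{2m^2})$. The claim follows because $\rho\le1/(4m^3)$.
\end{proof}

\begin{proof}[Proof of Theorem~\ref{thm:main}]
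Initially $T_k(s)\le\pr{\bar p}{Y}\le2m$ and $p\ge\1$, so $\Phi\le(2m)^m$. At the start of any iteration, $T_k(s)>\gamma/2$ and $p_j\le R$, so $\Phi\ge(\gamma/(2R))^m$. By Lemma~\ref{lem:potential}, there are at most $N=O(m^3\log(m/\epsilon))$ iterations.

Each iteration evaluates $O(\log H)=O(\log(m/\epsilon))$ profiles $\B^h$, and each evaluation takes at most $n+m$ demand queries. The remaining work is sorting and linear algebra on $O(n+m)$ vectors.

The final profile has width $\tau=N\rho=\gamma/(3m)$ at $p$. Therefore $\gamma/2\ge s_j\ge p_j(Y_j-\kappa e^\tau)$ for every good $j$. As $p_j\ge1$, we obtain $Y_j\le e^{-2\gamma/3}+\gamma/2\le1$. Lemma~\ref{lem:term} completes the proof.
\end{proof}

\section{The number of demand queries}\label{sec:queries}
We now drop the requirement that prices ascend. In a \emph{round}, an algorithm posts one price vector and makes one demand query to every agent.

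\begin{theorem}\label{thm:upper}
For regular WGS demand systems, there is a deterministic algorithm that finds a full $\epsilon$-equilibrium in $O(m\log(m/\epsilon))$ rounds.
\end{theorem}

\begin{theorem}\label{thm:lower}
Let $\epsilon\le1/20$. Every algorithm that finds an $\epsilon$-approximate equilibrium, or a mixed $\epsilon$-equilibrium, with probability at least $1/2$ needs $\Omega(m\log(1/\epsilon)/\log m)$ rounds. This holds already for one agent with a linear utility function.
\end{theorem}

\subsection{The upper bound}
Let $\theta=e^{-2\gamma}$. We work with the logarithms $t_j=\log p_j$ of the prices. Suppose that every agent submits a bid at $p$, and let $X$ be the sum of their bundles. Define $F\in\R^m$ by
\[
F_j=p_j(X_j-\kappa)+1 .
\]
The last term represents an auxiliary buyer who spends one unit of money on each good. Let $\phi(d)=e^{-d}+d-1$. Then $\phi\ge0$, and $\phi(d)\ge r^2/3$ whenever $|d|\ge r$ and $0\le r\le1$.

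\begin{lemma}\label{lem:sep}
There is a point $t^*\in[0,\log R]^m$ such that, for all prices and all choices of the bids,
\[
\pr{F}{t^*-t}\ge\sum_j\phi(t^*_j-t_j).
\]
\end{lemma}
\begin{proof}
Let $\Sigma=\{p\ge\1:p(G)=m/\mu\}$. Map $p\in\Sigma$ to the set of vectors $((p_jX_j+1)/\kappa)_j$ over all choices of the bids at $p$. These vectors lie in $\Sigma$, because $\pr{p}{X}=\theta\,p(G)$. By \ref{R1} and Kakutani's theorem, there is a fixed point $p^*$, with a total demand $X^*$. Let $t^*_j=\log p^*_j$.

Take any $p$ and $X$. Put $d=t^*-t$, and
\[
v_j=p_j(X_j-\theta),\qquad v^*_j=p^*_j(X^*_j-\theta)=\mu p^*_j-1 .
\]
Then $v(G)=v^*(G)=0$. For $a\in\R\setminus\{d_1,\dots,d_m\}$, let $S_a=\{j:d_j>a\}$. Apply Lemma~\ref{lem:cut} to the bundles of agent $i$ at the prices $e^ap$ and $p^*$. Both budgets are at most $\theta\pr{p^*}{w^{(i)}}_{S_a}+\theta e^a\pr{p}{w^{(i)}}_{\bar S_a}$. Summing over the agents gives $v^*(S_a)+e^av(\bar S_a)\le0$, that is,
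\[
v(S_a)\ge e^{-a}v^*(S_a).
\]
Both sides vanish when $|a|$ is large. Integrating over $a$, and using $v(G)=v^*(G)=0$, we get
\[
\pr{v}{d}\ge-\sum_jv^*_je^{-d_j}=\sum_j\big(e^{-d_j}-\mu p_j\big).
\]
Since $F=v-\mu p+\1$ and $p_j(1+d_j)\le p^*_j$, it follows that
\[
\pr{F}{d}\ge\sum_j\big(e^{-d_j}+d_j-\mu p_j(1+d_j)\big)\ge\sum_j\big(e^{-d_j}+d_j-\mu p^*_j\big).
\]
The last sum equals $\sum_j\phi(d_j)$, because $\mu\,p^*(G)=m$.
\end{proof}

We use Gr\"unbaum's theorem \cite{Gru}: a halfspace whose boundary passes through the centroid of a convex body contains at most a $1-1/e$ fraction of its volume.

\begin{proof}[Proof of Theorem~\ref{thm:upper}]
Let $Q=[-1,1+\log R]^m$, a cube of side $W=2+\log R$. For $t\in Q$, all prices are at most $3R$, and so $\|F\|_1\le7mR$. Set
\[
r=\frac{\gamma}{12m},\qquad\delta=\frac{r^3}{20R},\qquad\nu=\frac{\delta}{7mRW}.
\]
Let $M=O(m\log(m/\epsilon))$ be the least integer with $(1-1/e)^M<\nu^m$.

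Start with $Q_1=Q$. In round $k\in[M]$, let $t^k$ be the centroid of $Q_k$, post the corresponding prices $p^k$, and obtain $X^k$ and $F^k$. If $F^k=0$, then $X^k\le\1$ and we are done by Lemma~\ref{lem:term}. Otherwise, let $Q_{k+1}=\{t\in Q_k:\pr{F^k}{t-t^k}\ge0\}$.

We claim that $\min_k\pr{F^k}{t-t^k}\le\delta$ for every $t\in Q$. If some $\bar t$ violated this, then the cube $\bar t+\nu(Q-\bar t)$ would lie in $Q_{M+1}$. Its volume is $\nu^m\operatorname{vol}(Q)$, which contradicts Gr\"unbaum's theorem. By the minimax theorem, there is therefore a probability vector $\lambda\in\R^M$ with
\begin{equation}\label{eq:cert}
\sum_k\lambda_k\pr{F^k}{t-t^k}\le\delta\qquad\text{for all }t\in Q .
\end{equation}

Let $I=\{k:\|t^k-t^*\|_\infty\le r\}$ and $\beta=\sum_{k\notin I}\lambda_k$. Taking $t=t^*$ in \eqref{eq:cert} and using Lemma~\ref{lem:sep}, we get $\beta\le3\delta/r^2=3r/(20R)$. In particular, $I\ne\emptyset$ and $3R\beta\le r(1-\beta)$.

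Next, take $t$ to be $t^*$ plus the $j$th unit vector. Since $\pr{F^k}{t^*-t^k}\ge0$, we get $\sum_k\lambda_kF^k_j\le\delta\le1$. Hence $\sum_k\lambda_kp^k_jX^k_j\le\kappa\sum_k\lambda_kp^k_j$. As $p^*_j\ge1$, this implies
\[
e^{-r}p^*_j\sum_{k\in I}\lambda_kX^k_j\le\kappa\big(e^rp^*_j(1-\beta)+3R\beta\big)\le\kappa\,p^*_j(1-\beta)(e^r+r).
\]
Thus the convex combination $\sum_{k\in I}\lambda_kX^k/(1-\beta)$ is at most $\kappa e^{3r}\1\le\1$.

The algorithm does not know $I$. For each $k_0\in[M]$, it tests by linear programming whether some convex combination of the vectors $X^k$ with $\|t^k-t^{k_0}\|_\infty\le2r$ is at most $\1$. The test succeeds for every $k_0\in I$. Any successful test gives a profile with $Y\le\1$ and width $4r=\gamma/(3m)$ at $e^{-2r}p^{k_0}$. Now apply Lemma~\ref{lem:term}.
\end{proof}

\begin{remark}
Theorem~\ref{thm:upper} bounds only the number of rounds, since centroids are hard to compute. Its proof needs only that the intersection of the cuts contains no cube of side $\nu W$. Vaidya's method \cite{Vai} achieves this in polynomial time with $O(m\log(m/\nu))$ cuts, and may be used instead.
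\end{remark}

\subsection{The lower bound}
\begin{proof}[Proof of Theorem~\ref{thm:lower}]
A single agent owns all goods and has the utility function $\pr{v}{x}$. Each $v_j$ is drawn independently and uniformly from the powers of $(1+\epsilon)^3$ in $[1,2]$. The number $K$ of such powers satisfies $K\ge5$ and $K=\Theta(1/\epsilon)$. The agent answers a query by spending the budget on the first good maximizing $v_j/p_j$. A deterministic algorithm with $T$ rounds therefore has at most $m^T$ possible outputs.

Let $(p,y)$ be a correct output for $v$, and let $J$ be the support of $y$. Under either equilibrium notion,
\begin{equation}\label{eq:mbb}
(1+\epsilon)\,v_j/p_j\ge v_k/p_k\qquad\text{for all }j\in J,\ k\in G .
\end{equation}
So $p_j\le3p_0$ for $j\in J$, where $p_0=\min_kp_k$. The goods in $\bar J$ are unsold, which gives $p(\bar J)\le\epsilon\,(p(\bar J)+3mp_0)$. Hence $|\bar J|\le3\epsilon m/(1-\epsilon)\le m/4$.

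By \eqref{eq:mbb}, the output determines $v_j/v_k$ for all $j,k\in J$. Thus it is correct for at most $K^{1+\lfloor m/4\rfloor}\le K^{m/2}$ of the $K^m$ vectors $v$. Success with probability $1/2$ then requires $m^T\ge K^{m/2}/2$, which is the claimed bound. For a randomized algorithm, fix the random choices that succeed on the most vectors $v$.
\end{proof}

The same proof applies to WGS queries. The agent keeps the quantities of the goods whose prices did not change, and spends the rest on the first good maximizing $v_j/p_j$. Again there are at most $m$ possible answers.

\end{document}
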